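\documentclass[english]{lipics-v2021}
\nolinenumbers
\usepackage[utf8]{inputenc}

\def\Patrascu{P\u atra\c scu}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\OOO}{O^*}
\newtheorem{subproblem}[theorem]{Subproblem}
\newtheorem{fact}[theorem]{Fact}

\title{A Simpler Method for Dynamic Geometric Connectivity in the Plane}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Method for Dynamic Geometric Connectivity in the Plane}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Connectivity, dynamic data structures, geometric intersection graphs}

\begin{document}
\maketitle

\begin{abstract}
Chan and Huang (SoCG'24) showed how to maintain the intersection graph of $n$ objects in the plane so that connectivity queries, including global ones, take \emph{constant} time. Their amortized update times are near $n^{4/5}$ for axis-aligned line segments, $n^{7/8}$ for disks, and $n^{20/21}$ for arbitrary line segments. The proof builds a different colored range searching structure for each family, and needs a further separator-based algorithm for disks.

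We give a shorter proof, in which one algorithm handles all three families and neither colored range searching nor separators appear. Its core is a greedy pass that splits the equivalence classes of components \emph{in advance}, using a few dummy objects. Our update times are near $n^{4/5}$, $n^{6/7}$, and $n^{14/15}$ respectively, so the last two bounds also improve.
\end{abstract}

\section{Introduction}

This paper is about the following \emph{dynamic geometric connectivity} problem, introduced by Chan~\cite{Chan06}:
\begin{quote}
Objects are added to and removed from a set in the plane. At any time, we may be asked whether two of them lie in the same component of the intersection graph, or how many components there are.
\end{quote}
The second kind of query is called \emph{global}; it tells us in particular whether the graph is connected. One object can have linearly many neighbors, so even sublinear update time is not obvious.

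\subparagraph*{Previous work by Chan, \Patrascu, and Roditty.}
Extending Chan's result for boxes, these authors~\cite{ChanPR11} obtained sublinear update time for a wide range of objects, including disks and line segments. Their queries take polynomial time, and global queries are not supported.

\subparagraph*{Previous work by Afshani and Chan.}
Constant query time was first achieved for axis-aligned segments and rectangles~\cite{AfshaniC09}, with $\OO(n^{10/11})$ update time.\footnote{$\OO$ suppresses polylogarithmic factors, and $\OOO$ suppresses a factor $n^\eps$ for any fixed $\eps>0$. For axis-aligned segments, every $\OOO$ in our proofs can be read as $\OO$.} The method groups components into \emph{equivalence classes} according to which recently inserted objects they meet. Planarity keeps the number of classes small.

\subparagraph*{Previous work by Chan and Huang.}
The result we reprove is due to Chan and Huang~\cite{ChanH24}. When an object is inserted, they split each class by reporting the smaller of its two sides. For this, each class stores a structure that reports the components an object meets, and also those it misses. That structure is built separately for each family: from vertical decompositions and orthogonal range searching; from weighted Voronoi diagrams, partition trees in $\R^5$, and dynamic nearest and farthest neighbor searching; and from semialgebraic cuttings in $\R^4$. Each family also has its own decremental connectivity structure. Deletions are handled by replaying past insertions. For disks this gives exponent $8/9$, and a second algorithm, based on geometric separators, is needed to reach $7/8$.

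\subparagraph*{Other related work.}
Faster structures are known for disks and squares when the ratio of sizes is small~\cite{BaumannKKKMRS24,HoogNRS24,BergHRVW26}, and for disks when updates are only insertions or only deletions~\cite{BaumannKKKMRS24}. For the unrestricted problem, we know of no simplification or improvement of~\cite{ChanH24}.

\subparagraph*{New results.}
We match or improve all three of Chan and Huang's bounds, for both kinds of queries; see Table~\ref{tab:results} and Theorem~\ref{thm:main}. We make no attempt to save space, which is superlinear.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Objects in $\R^2$ & Query time & Update time in~\cite{ChanH24} & New update time\\
\hline
Axis-aligned segments & $O(1)$ & $\OO(n^{4/5})$ & $\OO(n^{4/5})$\\
Disks & $O(1)$ & $\OOO(n^{7/8})$ & $\OOO(n^{6/7})$\\
Arbitrary segments & $O(1)$ & $\OOO(n^{20/21})$ & $\OOO(n^{14/15})$\\
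\hline
\end{tabular}
\vspace{1ex}
\caption{Query times and amortized update times.}
\label{tab:results}
\end{table}

\subparagraph*{Techniques and new ideas.}
We keep the equivalence classes, but a class is now just a list. Before any insertion arrives, we split the classes by a small set of dummy objects. These are chosen so that, whatever object comes next, it cuts no class once a short list of ``suspects'' has been set aside (Section~\ref{sec:key}). An insertion then tests the suspects and one member of each class. The dummies are found by brute force, which is too slow to repeat often. The second observation is that it need not be repeated often: a frozen snapshot of the components stays useful for a long time (Section~\ref{sec:dynconn}).

Several ingredients are borrowed. Phases and the proxy graph come from Afshani and Chan~\cite{AfshaniC09}. The cubic bound on the number of classes is Chan and Huang's refinement of a lemma from that paper; we reprove it in Section~\ref{sec:comb}. The halving argument in our greedy pass is a static form of their analysis of class splitting, and they too use cuttings of a parameter space, for segments. The outcome of the greedy pass resembles the regularity lemmas for bounded VC dimension~\cite{AlonFN07,LovaszS10}. Lemma~\ref{lem:components} follows the biclique method of~\cite{Chan06,ChanPR11}. The only results we use without proof are the three standard facts in the next section.

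\section{Recap of the Equivalence-Class Method}
\label{sec:recap}

Fix one of the three families. Objects are closed and may degenerate to points. We use the real RAM, with constant-size polynomial systems solvable in constant time. A component $c$ of a set of objects is identified with the union of its objects, and its size $|c|$ is their number. Distinct components are thus disjoint connected subsets of the plane. The \emph{signature} of $c$ with respect to a list of objects is the bit string recording which of them meet $c$.

\subparagraph*{Phases and the proxy graph.}
Updates are grouped into \emph{phases} of at most $r$ updates. Let $S$ be the set of surviving objects inserted before the current phase. Let $Q$ list the objects inserted during the phase; a deleted one stays in $Q$, marked dead. When a new phase begins, the live objects of $Q$ move to $S$.

Suppose the components of $S$ are partitioned into $k$ \emph{classes}, each with a single known signature with respect to $Q$. The \emph{proxy graph} $H$ has a vertex for each class and for each live object of $Q$. It joins two objects if they meet, and joins an object to a class if it meets the members of that class. We can build $H$ and label its components in $O(r^2+kr)$ time.

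\subparagraph*{Query.}
If a class has a neighbor in $H$, then all its members are connected through that neighbor. Otherwise, each of its members is a component of the entire set. Every intersection involving a live object of $Q$ is recorded by an edge of $H$. Hence the components of the entire set correspond exactly to
\begin{itemize}
\item the components of $H$ that contain an object of $Q$, and
\item the individual members of the classes that are isolated in $H$.
\end{itemize}
If each class knows its number of members, we get the global count while building $H$. If each object of $S$ points to its component, and each component to its class, then we can name the component of any object in $O(1)$ time. So the whole problem is to maintain a small number of classes.

\subparagraph*{Standard tools.}
Let $\beta=0$ for axis-aligned segments and disks, and $\beta=1/2$ for arbitrary segments.

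\begin{fact}[Intersection detection]\label{fact:detect}
A set of $k\le n$ objects can be preprocessed in $\OOO(k)$ time, and maintained under deletions in $\OOO(1)$ amortized time, so that in $\OOO(k^\beta)$ time we can find a member meeting a query object or decide that there is none.
\end{fact}

The structures are range trees for axis-aligned segments~\cite{AgarwalE99}, additively weighted nearest neighbor searching for disks~\cite{AgarwalES99}, and multi-level partition trees for segments~\cite{Matousek92,AgarwalE99}. (In the trees, deletions are handled by counting survivors at the nodes.) To \emph{test} a component against an object is to make one such query. By concavity, testing $O(n/r)$ components of total size $\OO(n)$ against one object takes $\OOO(U)$ time, where
\[ U := n/r^{1-\beta}. \]

\begin{fact}[Cuttings~\cite{Chazelle93}]\label{fact:cut}
Given $h$ hyperplanes in $\R^d$ and $k\ge2$, in $O(hk^{d-1})$ time we can cover $\R^d$ by $O(k^d)$ possibly unbounded simplices, and list the at most $h/k$ hyperplanes that meet the interior of each. A simplex containing a given point can be found in $O(\log k)$ time.\footnote{For $k>h$, take $k=h$ and subdivide each simplex along the one hyperplane that may cross it.}
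\end{fact}

\begin{fact}[Dynamic graph connectivity~\cite{HolmLT01}]\label{fact:hlt}
A spanning forest of a graph can be maintained under edge insertions and deletions in polylogarithmic amortized time, with each tree stored as a balanced search tree over its Euler tour.
\end{fact}

\section{The Combinatorial Lemma}
\label{sec:comb}

\begin{lemma}[\cite{AfshaniC09,ChanH24}]\label{lem:cubic}
The components of any finite set of objects have $O(q^3)$ distinct signatures with respect to a list $Q$ of $q$ objects.
\end{lemma}

\begin{proof}
Keep one component for each nonzero signature. Replace these by open neighborhoods, thin enough to remain disjoint and keep their signatures. An open connected set contains a simple polygonal arc through any finite set of its points. So we may replace each neighborhood by an arc with the same signature, and then by a minimal closed subarc with that signature. Arcs that shrink to points account for $O(q^2)$ signatures, by the complexity of the arrangement of $Q$.

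Let $\gamma$ be any other arc. By minimality, some $u\in Q$ meets $\gamma$ only at its first endpoint, and some $v\in Q$ meets it only at its last. These endpoints lie in $\partial u\setminus v$ and $\partial v\setminus u$ (a segment is its own boundary), and each of these two sets has at most two connected pieces. Group the arcs by $u$, $v$, and the two pieces. There are $O(q^2)$ groups, so it suffices to show that each has $O(q)$ arcs.

Fix a group. Within its two pieces, choose closed arcs $\pi$ and $\pi'$, possibly points, that contain all the first and all the last endpoints respectively. Then $\pi$ and $\pi'$ are disjoint, and the arcs of the group touch them only at endpoints. Contracting $\pi$ and $\pi'$ to two poles on the sphere turns the arcs into cyclically ordered meridians. A connected set that avoids $\pi\cup\pi'$ meets a cyclic interval of the meridians: if it misses two of them, it stays on one side of the closed curve they form.

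For $s\in Q$, let $s^+$ be the open $\delta$-neighborhood of $s$, with $\delta$ so small that $s^+$ meets the same arcs as $s$. As $s^+$ is open, $s^+\setminus(\pi\cup\pi')$ also meets these same arcs. This set is semialgebraic of constant complexity, so it has $O(1)$ connected pieces. Thus the bit of $s$ changes $O(1)$ times as we go around the cyclic order. Some bit changes between any two consecutive arcs, so the group has $O(q)$ arcs.
\end{proof}

\section{Solving the Key Subproblem: Predicting the Splits}
\label{sec:key}

To avoid searching inside classes, we would like each new object to meet either all or none of every class. We ask for this with a few exceptions, in a purely static setting.

\begin{subproblem}[Split prediction]\label{prb:predict}
We are given a set $B$ of at most $n$ objects, its set $F$ of components, and $r\le n$. Find a list $R$ of $\OO(r)$ dummy objects, and a structure that for any object $s$ lists $O(n/r)$ \emph{suspects} in $F$ in $\OO(n/r)$ time, such that:
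\begin{quote}
if two non-suspects have the same signature with respect to $R$, then $s$ meets both or neither.
\end{quote}
\end{subproblem}

\subsection{New Idea: Splitting in Advance}

We first reduce the infinitely many possible objects $s$ to a finite set. Let $a=2$ for axis-aligned segments, $a=4$ for disks, and $a=5$ for arbitrary segments. The following lemma is proved in the next two subsections.

\begin{lemma}[Rounding]\label{lem:round}
Given a set $B$ of at most $N$ objects and $r\ge1$, in $\OO(Nr^a)$ time we can compute a set $T$ of $\OO(r^a)$ objects and a structure with the following property. For any object $s$, it returns in $\OO(1+N/r)$ time two objects $t,t'\in T$ and a list of at most $N/r$ \emph{conflicts} in $B$, such that any other object of $B$ meets $s$ if and only if it meets $t$ or $t'$.
\end{lemma}

Now we simply try every member of $T$, and keep it as a dummy if it splits too much.

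\begin{lemma}\label{lem:predict}
Subproblem~\ref{prb:predict} can be solved with $\OO(nr^a)$ preprocessing time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} with $N=n$. Start with $R$ empty, and keep $F$ partitioned by signature with respect to $R$. Process each $t\in T$ in turn. By scanning $B$, divide each part into the components that $t$ meets and those it misses. Let $X_t$ be the union, over all parts, of the side with fewer components (possibly empty; ties are broken arbitrarily).
\begin{itemize}
\item If $|X_t|\le n/r$, store $X_t$.
\item Otherwise, add $t$ to $R$, refine the partition, and store $X_t=\emptyset$.
\end{itemize}
This takes $O(n)$ time per $t$. Later steps only refine the partition, so at the end, $t$ meets both or neither of any two components outside $X_t$ with the same signature.

Whenever $R$ grows, more than $n/r$ components see their part shrink by at least half. This happens at most $\log_2 n$ times to each component. Hence $|R|\le r\log_2 n$.

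Given $s$, round it to $t,t'$. The suspects are the members of $X_t\cup X_{t'}$ and the components that contain a conflict, at most $3n/r$ in all. A non-suspect meets $s$ if and only if it meets $t$ or $t'$, and the required property follows.
\end{proof}

\subsection{Axis-Aligned Line Segments}

\begin{proof}[Proof of Lemma~\ref{lem:round} for axis-aligned segments]
Sort the at most $4N$ endpoint coordinates of $B$ in one list. Choose $O(r)$ \emph{breakpoints} that cut the real line into open intervals, each containing at most $N/(4r)$ entries of the list. The \emph{grid values} are the breakpoints together with one value from each open interval.

Given $s$, move each of its coordinates that lies in an open interval to the grid value of that interval, obtaining an axis-aligned segment $\tilde s$. The conflicts are the objects with a coordinate in one of these at most four intervals. Whether two axis-aligned segments meet depends only on comparisons between their coordinates. So any other object meets $s$ if and only if it meets $\tilde s$.

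Let $T$ consist of the axis-aligned segments with grid coordinates whose length, counted in grid steps, is zero or a power of two. Then $|T|=\OO(r^2)$. As in the usual trick for range minima~\cite{BenderF00}, $\tilde s$ is the union of two possibly overlapping members $t,t'$ of $T$.
\end{proof}

\subsection{Disks and Arbitrary Line Segments}

\begin{proof}[Proof of Lemma~\ref{lem:round} for disks and segments]
We map each object $s$ to a point $s^*\in\R^a$ so that, for any fixed object $u$, whether $s$ meets $u$ depends only on the signs of $O(1)$ affine functions of $s^*$.
\begin{itemize}
\item For the disk with center $(x,y)$ and radius $\rho$, let $s^*=(x,y,\rho,x^2+y^2-\rho^2)$. The condition for meeting another disk is $(x-x')^2+(y-y')^2-(\rho+\rho')^2\le0$, which is affine in $s^*$.
\item For the segment $pp'$, let $s^*=(p,p',p\times p')$, where $\times$ is the $2\times2$ determinant. Whether it meets $vv'$ is decided by comparing coordinates of endpoints and by the orientations of the triples $pp'v$, $pp'v'$, $vv'p$, and $vv'p'$. The first orientation is the sign of $p\times p'+(p'-p)\times v$, and the other three are likewise affine in $s^*$.
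\end{itemize}
Apply Fact~\ref{fact:cut} to the $O(N)$ hyperplanes defined by $B$, with $k=\Theta(r)$ chosen so that at most $N/r$ of them cross each simplex. For every relatively open face of every simplex, including its interior, add to $T$ one object $t$ with $t^*$ in that face, if there is one. This is a constant-size problem per face, and $|T|=O(r^a)$.

Given $s$, find a simplex containing $s^*$, and let $t=t'$ be the object chosen for the face containing $s^*$. The conflicts are the objects with a hyperplane crossing the simplex. The affine functions of any other object have constant sign on that face, so the object meets $s$ if and only if it meets $t$.
\end{proof}

\section{Dynamic Connectivity}
\label{sec:dynconn}

It suffices to handle a sequence of $n$ updates starting from the empty set. To get bounds in terms of the current size, we restart and reinsert everything whenever the number of new updates reaches half the size at the last restart. We will choose $r$ so that
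\begin{equation}\label{eq:r}
r^5\le n,\qquad r^{a+1}\le n,\qquad n^\beta=O(r^a).
\end{equation}

\subsection{Maintaining the Components}

The rounding lemma also lets us maintain the components of $S$, in the same way for all three families.

\begin{lemma}\label{lem:components}
In $\OOO(n)$ amortized time per phase, we can maintain the components of $S$ explicitly: each object points to its component, and each component has its size, a list of its objects, and a detection structure. Each deletion lists the pieces into which its component breaks. Excluding one largest piece per deletion, the pieces have total size $O(n\log n)$ over a phase.
\end{lemma}

\begin{proof}
We keep an auxiliary graph on $S$ and some \emph{hubs}, stored by Fact~\ref{fact:hlt}. When a batch of at most $r$ objects has joined $S$, apply Lemma~\ref{lem:round} to the batch, with $N=r$ and parameter $r+1$, so that there are no conflicts. Round every object of $S$. For $t\in T$, let $A_t$ be the set of objects for which $t$ was returned, and let $A'_t$ be the set of batch objects meeting $t$. Everything in $A_t$ meets everything in $A'_t$, and every intersecting pair involving a batch object arises this way. If both sets are nonempty, add a hub adjacent to $A_t\cup A'_t$. This adds $O(n+r|T|)=\OO(n)$ edges, by~\eqref{eq:r}.

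When an object is deleted, remove its edges, and remove every hub for which one of the two sets has become empty. Two objects are then connected in the auxiliary graph exactly when they are connected in the intersection graph of $S$. Each edge removal is charged to the insertion of that edge.

We store object counts in the Euler tour trees, so a tree knows its number of objects and can list them in $\OO(1)$ time each. At the start of a phase, we build all labels, lists, and detection structures from scratch. After a deletion, the pieces are the trees that contain an object and an endpoint of a removed edge. A largest piece inherits the data of the old component. The objects of the other pieces are removed from that data, and these pieces are built anew. An object is moved only when the size of its component at least halves, which happens $O(\log n)$ times per phase.
\end{proof}

\subsection{Snapshots}

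Let $m=\lceil n/r\rceil$. We divide the updates into \emph{epochs} of $m$ updates, each beginning with a new phase. Let $B\subseteq S$ be the set of surviving objects inserted before the current epoch. During an epoch, $B$ only loses objects.

To \emph{take a snapshot}, we compute the set $F$ of components of $B$, apply Lemma~\ref{lem:predict} to get $R$, and build a detection structure and a signature for each member of $F$. We find $F$ by a graph search that deletes each object from a detection structure as soon as it is reached~\cite{ImaiA86}. The search makes $O(n)$ queries, so a snapshot takes $\OOO(n^{1+\beta}+nr^a)=\OOO(nr^a)$ time.

The snapshot is then frozen. When an object of $B$ is deleted, we merely mark the member of $F$ containing it as \emph{damaged}. Call a component $c$ of $S$ \emph{fresh} if it is not in $F$. We can recognize this in $O(1)$ time: pick any object of $c$; then $c\in F$ if and only if that object lies in an undamaged member of size $|c|$.

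We take a snapshot at the start of each epoch, and whenever $S$ has more than $3m$ fresh components. In the latter case we also start a new phase, unless one is just starting. Right after a snapshot, every fresh component contains an object inserted in this epoch, so there are at most $m$ of them.

\begin{lemma}\label{lem:snapshots}
An epoch has $O(r)$ snapshots and $O(m/r)$ phases.
\end{lemma}

\begin{proof}
Suppose $S$ has more than $3m$ fresh components. At most $m$ of them contain an object outside $B$. The others are components of $B$ that are not in $F$. Also, at least $|F|-m$ members of $F$ are undamaged, and these are still components of $B$. So the next snapshot has more than $|F|+m$ members. No snapshot has more than $n$ members, so this happens at most $n/m\le r$ times. The number of phases is therefore $O(m/r+r)=O(m/r)$.
\end{proof}

\subsection{Maintaining the Classes}

An \emph{item} is a member of $F$ or a fresh component. It is \emph{active} if it is currently a component of $S$. We partition \emph{all} the items into classes by their signatures with respect to $R$ followed by $Q$. Including the inactive items is important: a member of $F$ that has been absorbed into a larger component will already be in the right class if a deletion releases it.

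Lemma~\ref{lem:cubic}, applied separately to $F$ and to the components of $S$, shows that there are $\OO(r^3)$ classes. A class stores its signature, a doubly linked list of its items, and its number of active items. Each item points to its class, and empty classes are discarded. After every update, we rebuild a trie of the signatures, and rebuild the proxy graph of Section~\ref{sec:recap} from the classes that have an active item. This takes $\OO(r^4)$ time, and it gives $O(1)$ time for both kinds of queries.

To \emph{classify} a fresh component, we test it against every object of $R$ and $Q$, and use the trie to find or create its class.

\subparagraph*{Start of a phase.}
Move the live objects of $Q$ to $S$, empty $Q$, and take a snapshot if one is due. Reset the classes to the stored partition of $F$ by $R$. Mark the active members of $F$, and classify the fresh components.

\subparagraph*{Insertion/deletion in $Q$.}
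To insert $s$, set aside all fresh components and all suspects for $s$. By Lemma~\ref{lem:predict}, $s$ meets all or none of the items that remain in any class. Test one of them, and append the result to the signature of the class (append either bit if none remains). Then test each item that was set aside. Return it to its class if the result agrees, and otherwise put it in a twin class whose signature differs in the last bit. A deletion in $Q$ only marks the object dead.

\subparagraph*{Deletion in $S$.}
Let $c$ be the component that loses an object. Discard the item $c$ if it is fresh, and deactivate it otherwise. Obtain the pieces of $c$ from Lemma~\ref{lem:components}, and activate those that are in $F$. If there are now more than $3m$ fresh components, start a new phase with a snapshot. Otherwise, classify the fresh pieces.

\subparagraph*{Update time.}
An insertion tests $O(m)+\OO(r^3)=O(n/r)$ items of total size at most $2n$, and moves $O(m)$ items. It takes $\OOO(U+r^4)$ time.

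At most $3m+r$ components are classified in a phase, because at most $3m$ classified fresh components exist at a time and a deletion discards at most one. By Lemma~\ref{lem:components}, they have total size $\OO(n)$, apart from at most $r$ largest pieces. Each is tested against $\OO(r)$ objects. So classification costs $\OOO(r(U+rn^\beta))=\OOO(rU)$ per phase, using $r^5\le n$. Maintaining components, resetting classes, and activating items cost $\OOO(n)=\OOO(rU)$ per phase. By Lemma~\ref{lem:snapshots}, all this amortizes to $\OOO(U)$ per update.

Finally, the $O(r)$ snapshots of an epoch cost $\OOO(r\cdot nr^a/m)=\OOO(r^{a+2})$ per update. Since $a\ge2$, the amortized update time is
\[ \OOO\!\left(\frac{n}{r^{1-\beta}}+r^{a+2}\right). \]
We take $r=\lfloor n^{1/5}\rfloor$ for axis-aligned segments ($a=2$, $\beta=0$), $r=\lfloor n^{1/7}\rfloor$ for disks ($a=4$, $\beta=0$), and $r=\lfloor n^{2/15}\rfloor$ for arbitrary segments ($a=5$, $\beta=1/2$). All three choices satisfy~\eqref{eq:r}. Factors of $n^\eps$ enter only through Fact~\ref{fact:detect}, and not at all for axis-aligned segments.

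\begin{theorem}\label{thm:main}
A set of $n$ objects in $\R^2$ can be maintained under insertions and deletions so that in $O(1)$ time we can decide whether two given objects are connected in the intersection graph, and report the number of connected components. The amortized update time is $\OO(n^{4/5})$ for axis-aligned line segments, $\OOO(n^{6/7})$ for disks, and $\OOO(n^{14/15})$ for arbitrary line segments.
\end{theorem}

\end{document}
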